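\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Indices of mutation loops need not be integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishibashi and Terashima attached a sequence of indices to a mutation loop of a
quiver, and conjectured that they are integers when the loop is primitive. This is
a cluster analogue of a conjecture of Gang, Kim and Yoon on adjoint Reidemeister
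torsion. We disprove the conjecture of Ishibashi and Terashima with a loop of two
mutations on four vertices, and we show that every prime occurs in a denominator.
We also prove their conjecture for all quivers with at most three vertices, so that
four is optimal, and for the Coxeter loop of every acyclic quiver whose arrow
multiplicities avoid an explicit hypersurface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The adjoint Reidemeister torsion of a fibered 3-manifold can be read off from the
derivative of the monodromy at a fixed point on the character variety of the fiber.
In cluster coordinates the monodromy is a composition of mutations~\cite{KT}. On
the basis of the 3d--3d correspondence, Gang, Kim and Yoon~\cite{GKY} predicted
that suitable power sums of adjoint torsions are integers. Ishibashi and
Terashima~\cite{IT} recently carried this prediction over to arbitrary quivers.

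Our quivers are finite and connected, have at least two vertices, and have no
oriented cycles of length one or two. A \emph{mutation loop} $\phi$ is a sequence
of mutations and relabelings that returns a quiver to itself. It acts birationally
on the cluster Poisson torus (see Section~\ref{sub.loops}). At a fixed point $x$
with coordinates in $\Qbar$, the eigenvalues of $d\phi_x$ are the
\emph{multipliers}, and
\[
\tau(x)=\det(1-d\phi_x)
\]
is the \emph{torsion}. The loop is \emph{non-degenerate} if no $\tau(x)$ vanishes.
It then has finitely many fixed points, and its \emph{index} in genus $g\ge0$ is
\[
\I_g^\phi=\sum_x \tau(x)^{g-1}.
\]
This number is rational, by Galois invariance. A loop is \emph{primitive} if it is
not of the form $\psi^m$ with $\psi$ a mutation loop and $m\ge2$.

\begin{conjecture}[{\cite[\S1.2]{IT}}]
\label{conj}
If a non-degenerate mutation loop $\phi$ is primitive or has finite order, then
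$\I_g^\phi\in\Z$ for all $g\ge1$.
\end{conjecture}

Ishibashi and Terashima proved this for loops of finite order, for loops that
satisfy an integrality hypothesis on their shape parameters, and for the loops of
period one classified by Fordy and Marsh~\cite{FM}, which involve a single
mutation. They also observed that a one-parameter refinement of the index is not
always integral. We show that the conjecture itself fails once two mutations are
allowed.

\begin{theorem}
\label{thm.main}
Conjecture~\ref{conj} is false.
\begin{itemize}
\item[(a)] Let $s=3$, or let $s\ge4$ be even. For the quiver with exchange matrix
\[
\begin{pmatrix}
0&0&-1&-s\\ 0&0&-s&-s^2-2\\ 1&s&0&0\\ s&s^2+2&0&0
\end{pmatrix},
\]
the loop $\phi=(1\,3)(2\,4)\mu_2\mu_1$ is non-degenerate and primitive, and for
every $g\ge1$ the denominator of $\I_g^\phi$ is exactly $2^{(s-2)(g-1)}$.
\item[(b)] For every odd prime $p$ there is a non-degenerate primitive loop $\phi$
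on a quiver with $2p+4$ vertices such that $p$ divides the denominator of
$\I_g^\phi$ for every $g\ge2$.
\end{itemize}
\end{theorem}

For $s=3$ we compute in Section~\ref{sec.example} that $\I_2^\phi=-555/2$. The
theorem also rules out three natural repairs of the conjecture.
\smallskip

\noindent
1. Strengthening primitivity does not help. In part (a) the group of all mutation
loops is infinite cyclic, and $\phi$ generates it.
\smallskip

\noindent
2. Rescaling the torsion by a nonzero constant that depends only on the numbers of
vertices and mutations does not help, by part (a). Nor does replacing $\Z$ by
$\Z[1/n]$ for a fixed $n$, by part (b).
\smallskip

\noindent
3. Adding finitely many fixed points from other cluster charts does not help. In
each example some $\tau(x)$ is not integral at a prime $p$. The rational function
$\sum_x(1-\tau(x)T)^{-1}$ then has a pole in the open $p$-adic unit disc, whatever
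terms of the same form are added, so its Taylor coefficients are not all integers.

\subsection{Cases in which the conjecture holds}

Four is the least possible number of vertices in a counterexample.

\begin{theorem}
\label{thm.three}
Let $\phi$ be any non-degenerate mutation loop of a quiver with at most three
vertices. Then the multipliers at its fixed points are algebraic units. In
particular $\I_g^\phi\in\Z$ for all $g\ge1$.
\end{theorem}

For more vertices we isolate the cause of the failure. Call a symmetric matrix $A$
of non-negative integers \emph{resonant} if there is a real vector $u$, having both
a positive and a negative entry, such that
\begin{equation}
\label{eq.res}
(Au)_i=0\ \text{ if } u_i>0,\qquad
(Au)_i=2u_i\ \text{ if } u_i<0,\qquad
(Au)_i\ge0\ \text{ if } u_i=0 .
\end{equation}
An acyclic quiver has a \emph{Coxeter loop}, which mutates once at each vertex. Our
counterexamples are square roots $\phi_A$ of Coxeter loops of bipartite quivers.
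Both kinds of loop are defined in Section~\ref{sec.prelim}.

\begin{theorem}
\label{thm.generic}
Let $\phi$ be the Coxeter loop of an acyclic quiver whose underlying graph has
adjacency matrix $A$, or let $\phi=\phi_A$. If $A$ is not resonant, then the
multipliers at the fixed points of $\phi$ are algebraic units. In particular, if
$\phi$ is also non-degenerate, then $\I_g^\phi\in\Z$ for all $g\ge1$.
\end{theorem}

Resonance is rare. If~\eqref{eq.res} holds, restrict $A$ to the support of $u$ and
subtract $2$ from the diagonal entries with $u_i<0$. The resulting matrix has size
at least two and is singular. Its determinant is a nonzero polynomial in the
off-diagonal entries of $A$, and there are finitely many sign patterns of $u$. So
the resonant matrices of a given size lie on a hypersurface, even among those with
zero diagonal.

\subsection{Additional comments}

The conditions~\eqref{eq.res} play the role of the matching equations of normal
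surface theory. In this sense Theorem~\ref{thm.generic} is a relative of Bass's
theorem~\cite{Bass} that non-integral traces force a closed essential surface.

The determinantal formula of Lemma~\ref{lem.det} is a special case of Mizuno's
formula~\cite{Mizuno}. We derive it by block elimination, as Dunfield, Garoufalidis
and Yoon~\cite{DGY} do for layered triangulations. Our counterexamples do not come
from triangulated surfaces, and we make no claim about the conjecture
of~\cite{GKY} for 3-manifolds.

\section{Preliminaries}
\label{sec.prelim}

\subsection{Mutation loops}
\label{sub.loops}

This section fixes our conventions, which are those of~\cite{IT}. A quiver with $N$
vertices is encoded by the skew-symmetric matrix $B=(b_{ij})$, where $b_{ij}$ is
the number of arrows $i\to j$ minus the number of arrows $j\to i$. A \emph{seed} is
such a matrix together with free generators $y_1,\dots,y_N$ of a field $\mathcal F$
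of rational functions over $\Q$. Write $[a]_+=\max(a,0)$. The mutation $\mu_k$
negates row and column $k$ of $B$, adds
$[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+$ to each other entry $b_{ij}$, and
replaces the variables by
\[
y_k'=y_k^{-1},\qquad
y_i'=y_i\bigl(1+y_k^{-\sgn b_{ki}}\bigr)^{-b_{ki}}\quad(i\ne k).
\]
The seeds obtained from a given one by mutations and relabelings form its
\emph{mutation class}.

Two mutation loops are identified if they have the same terminal seed. Thus a loop
$\phi$ is determined by the automorphism $\phi^*$ of $\mathcal F$ that sends the
initial variables to the terminal ones. These automorphisms commute with mutations
and relabelings. They form a group $\Gamma$, which depends only on the mutation
class and acts freely on it.

We regard $\phi$ as a birational self-map of the torus with coordinates
$y_1,\dots,y_N$. A \emph{fixed point} is a $\Qbar$-point $x$ of this torus at which
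$\phi$ is regular and $\phi(x)=x$. Mutations and relabelings preserve
$\bigwedge_i d\log y_i$ up to sign, so $\det d\phi_x=\pm1$. If $\phi$ has finite
order, its multipliers are roots of unity.

Whenever a prime $p$ is under discussion, we fix an arbitrary embedding
$\Qbar\subset\Cp$ and write $v$ for the valuation with $v(p)=1$.

\subsection{Coxeter loops}
\label{sub.coxeter}

Number the vertices of an acyclic quiver so that $b_{ij}=-A_{ij}$ for $i<j$, where
$A$ is the adjacency matrix of the underlying graph. Mutating at $1,2,\dots,N$ in
turn gives the Coxeter loop $\gamma$. Each of these mutations is at a sink.

Repeat this sequence periodically in both directions, and let $Y_n\in\mathcal F$ be
the variable that is inverted at step $n\in\Z$. Then
\begin{equation}
\label{eq.Yi}
Y_i=y_i\prod_{j<i}(1+Y_j)^{A_{ij}}\qquad(1\le i\le N),
\end{equation}
so the $Y_n$ generate $\mathcal F$. Reading the indices of $A$ modulo $N$, we have
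\begin{equation}
\label{eq.Ysys}
\gamma^*Y_n=Y_{n+N},\qquad
Y_nY_{n+N}=\prod_{n<m<n+N}(1+Y_m)^{A_{nm}} .
\end{equation}

Each $Y_n$ is a Laurent polynomial in the variables of \emph{every} seed in the
mutation class. Indeed, by~\cite[Proposition~3.13]{FZ4}, the variable $y_k'$ of a
seed with matrix $B'$ is a Laurent monomial times $\prod_iF_i^{b'_{ik}}$, where the
$F_i$ are polynomials in the variables of the chosen initial seed. At a sink all
the exponents $b'_{ik}$ are non-negative.

By~\eqref{eq.Yi}, the polynomial $1+Y_i$ depends only on $y_1,\dots,y_i$, and as a
polynomial in $y_i$ it is linear with constant term $1$. Hence
$1+Y_1,\dots,1+Y_N$ are distinct irreducible polynomials. Since
\[
\gamma^*y_i=y_i^{-1}\prod_j(1+Y_j)^{-b_{ij}},
\]
none of them vanishes at a fixed point of $\gamma$. The values of the $Y_i$ at such
a point therefore satisfy
\begin{equation}
\label{eq.fix}
Y_i^2=\prod_j(1+Y_j)^{A_{ij}},\qquad Y_i\ne0,-1 .
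\end{equation}

\subsection{Square roots of Coxeter loops}

Now let $A$ be a symmetric $r\times r$ matrix of non-negative integers whose graph
is connected and whose diagonal is nonzero. The matrix
\[
B=\begin{pmatrix}0&-A\\A&0\end{pmatrix}
\]
defines a connected bipartite quiver $Q_A$ with $N=2r$ vertices. Mutating at the
sinks $1,\dots,r$ turns $B$ into $-B$, and exchanging the labels $i$ and $r+i$ for
all $i$ restores $B$. We call this loop $\phi_A$. With $\bar y_i=y_{r+i}$, it is
given by
\begin{equation}
\label{eq.phiA}
\phi_A^*y_i=\bar y_i\prod_{j=1}^r(1+y_j)^{A_{ij}},\qquad
\phi_A^*\bar y_i=y_i^{-1}\qquad(1\le i\le r).
\end{equation}
Its square is the Coxeter loop of $Q_A$, and $\phi_A^*Y_n=Y_{n+r}$.
By~\eqref{eq.phiA}, the fixed points of $\phi_A$ correspond bijectively to the
solutions of~\eqref{eq.fix} for this $r\times r$ matrix $A$, through
$y_i=\bar y_i^{-1}=Y_i$.

\subsection{The group of loops}

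To control primitivity we use two known results. Caldero and
Keller~\cite[Corollary~4]{CK} proved that the acyclic seeds of a coefficient-free
acyclic cluster algebra span a connected subgraph of its exchange graph. Moreover,
two sequences of mutations and relabelings lead to the same coefficient-free seed
if and only if they lead to the same seed in the sense of Section~\ref{sub.loops};
see~\cite{CKLP,Nakanishi}.

\begin{lemma}
\label{lem.group}
\textup{(a)} For an acyclic quiver, $\langle\gamma^*\rangle$ has finite index in
$\Gamma$.

\textup{(b)} If $\phi_A$ has infinite order, there is a homomorphism $\Gamma\to\Z$
that sends $\phi_A^*$ to $1$ and whose kernel is the automorphism group of $Q_A$.
In particular, $\phi_A$ is primitive.
\end{lemma}

\begin{proof}
(a) Extend the initial coefficient-free cluster $X_1,\dots,X_N$ to a sequence by
the rule $X_nX_{n+N}=1+\prod_{n<m<n+N}X_m^{A_{nm}}$. A \emph{slice} is a tuple of
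integers $n_i\equiv i\pmod N$ with $|n_i-n_j|<N$ whenever $A_{ij}>0$. To a slice we
attach the variables $X_{n_i}$ and the matrix with $b_{ij}=-A_{ij}$ for $n_i<n_j$.
The slice $(1,\dots,N)$ gives the initial seed. Mutation at a sink or source $i$
replaces $n_i$ by $n_i+N$ or $n_i-N$, and yields another slice.

Mutation of an acyclic quiver at any other vertex creates an oriented triangle. By
the two results above, every acyclic seed therefore comes from a slice, up to
relabeling. Since the quiver is connected, a slice is determined by its matrix up
to adding a common multiple of $N$ to its entries, which amounts to applying a
power of $\gamma^*$. So the acyclic seeds form finitely many
$\langle\gamma^*\rangle$-orbits. As $\Gamma$ acts freely on them, (a) follows.

(b) Call a seed \emph{alternating} if every vertex is a sink or a source. The
underlying graph of $Q_A$ has exactly two such orientations. By the description in
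(a), the alternating seeds up to relabeling are
$\Sigma_k=(\phi_A^*)^k\Sigma_0$ for $k\in\Z$, where $\Sigma_0$ is the initial seed.
They are distinct, since otherwise a nonzero power of $\phi_A$ would be a
relabeling and $\phi_A$ would have finite order.

The seed $\Sigma_{k+1}$ is obtained from $\Sigma_k$ by mutating at all the sinks,
and $\Gamma$ commutes with this operation. Hence $\Gamma$ acts on
$\{\Sigma_k\}\cong\Z$ by translations. This gives the required homomorphism. Its
kernel consists of the relabelings that preserve $B$.
\end{proof}

\section{Bipartite quivers}

\subsection{The torsion}

In this section we express the torsion of $\phi_A$ as a determinant with one row
for each mutation. For a solution of~\eqref{eq.fix}, put $z_i=Y_i/(1+Y_i)$ and
$Z=\operatorname{diag}(z_1,\dots,z_r)$.

\begin{lemma}
\label{lem.det}
The torsion of $\phi_A$ at the corresponding fixed point is $\tau=\det(2I-AZ)$.
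\end{lemma}

\begin{proof}
By~\eqref{eq.phiA}, the derivative in the logarithmic frame is
$\left(\begin{smallmatrix}AZ&I\\-I&0\end{smallmatrix}\right)$. Eliminating the
lower right block gives
\[
\tau=\det\begin{pmatrix}I-AZ&-I\\I&I\end{pmatrix}=\det(2I-AZ).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}
\label{sub.proof}

If some torsion of $\phi_A$ is not an algebraic integer, then $\phi_A$ has infinite
order, so it is primitive by Lemma~\ref{lem.group}(b). The theorem thus follows
from the two claims below. The quiver of Claim~\ref{claim.two} has no nontrivial
automorphism, so the same lemma proves the first comment after the theorem.

\begin{claim}
\label{claim.two}
Let $s=3$, or let $s\ge4$ be even, and put
$A=\left(\begin{smallmatrix}1&s\\s&s^2+2\end{smallmatrix}\right)$. Then $\phi_A$ is
non-degenerate, and its index in genus $g\ge1$ has denominator $2^{(s-2)(g-1)}$.
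\end{claim}

\begin{proof}
Equations~\eqref{eq.fix} read
\[
Y_1^2=(1+Y_1)(1+Y_2)^s,\qquad Y_2^2=(1+Y_1)^s(1+Y_2)^{s^2+2}.
\]
Write $y=Y_1$ and $K=1-z_2=(1+Y_2)^{-1}$. Given the first equation, the second says
that $z_2^2=y^{2s}$, that is, $K=1-\epsilon y^s$ with $\epsilon=\pm1$. The first
equation then becomes
\begin{equation}
\label{eq.f}
f_\epsilon(y):=y^2(1-\epsilon y^s)^s-1-y=0,
\qquad\text{equivalently}\qquad 1+y=y^2K^s .
\end{equation}
Conversely, a root $y\ne-1$ of $f_\epsilon$ has $y\ne0$ and $K\ne0,1$, and so gives
a solution of~\eqref{eq.fix}. The fixed points are therefore the pairs
$(\epsilon,y)$ with $f_\epsilon(y)=0$ and $y\ne-1$. The extreme coefficients of
$f_\epsilon$ are $\pm1$, so $y$ is an algebraic unit and $K$ is a nonzero algebraic
integer. Lemma~\ref{lem.det} and~\eqref{eq.f} give
\begin{equation}
\label{eq.tau}
\tau=2(2-z_1)K-2s^2z_2=4K-2s^2\epsilon y^s-\frac{2}{yK^{s-1}} .
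\end{equation}

Suppose that $\tau=0$. Since $2-z_1=(2+y)/(1+y)$, we obtain
$2+y=s^2\epsilon y^{s+2}K^{s-1}$. Thus $y\equiv-2$ modulo $s^2$ in the ring of
algebraic integers, and $s^2$ divides the integer
\[
f_\epsilon(-2)=4\bigl(1-\epsilon(-2)^s\bigr)^s+1 .
\]
This integer is odd, which excludes even $s$. For $s=3$ it is $2917$ or $-1371$,
and neither is divisible by $9$. Hence $\phi_A$ is non-degenerate.

Now fix a prime $p$. By~\eqref{eq.tau}, $v(\tau)\ge0$ if $v(K)=0$. Suppose instead
that $v(K)>0$, so that $v(1+y)=s\,v(K)>v(K)$. Since $K$ is congruent to
$1-\epsilon(-1)^s$ modulo $1+y$, we get
\[
v(K)=v\bigl(1-\epsilon(-1)^s\bigr).
\]
This valuation is finite and positive only if $\epsilon=-(-1)^s$ and $p=2$. In that
case $v(K)=1$, and $v(\tau)=2-s<0$ by~\eqref{eq.tau}.

It remains to count these fixed points. Modulo $2$, the polynomial
$(1-\epsilon y^s)^s$ is divisible by $(1+y)^s$, so $-1$ is a simple root of the
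reduction of $f_\epsilon$. By Hensel's lemma, $f_\epsilon$ has exactly one root
with $v(1+y)>0$. For $\epsilon=-(-1)^s$ this root is not $-1$, because
$f_\epsilon(-1)=2^s$.

Thus all torsions are integral at the odd primes. At $p=2$ exactly one of them has
valuation $2-s$, and the others are integral. The claim follows.
\end{proof}

\begin{claim}
Let $p$ be an odd prime and $n=p+2$. Define a symmetric matrix $A$, indexed by
$0,\dots,n-1$, by
\[
A_{00}=2n,\qquad A_{0i}=A_{i0}=A_{ii}=2\quad(i\ge1),
\]
with all other entries zero. Then $\phi_A$ is non-degenerate, and its index in
every genus $g\ge2$ has negative valuation at $p$.
\end{claim}

\begin{proof}
In this proof, sums and products run over $1\le i\le n-1$. Put
$K=1-z_0=(1+Y_0)^{-1}$. For $i\ge1$, Equation~\eqref{eq.fix} says that
$z_i=\epsilon_i/K$ with $\epsilon_i=\pm1$, or equivalently
$Y_i=-1/(1-\epsilon_iK)$. The remaining equation then reads $z_0^2=\prod Y_i^2$. So
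the fixed points are the choices of signs $\epsilon_i$ and of $K\ne0$ such that
$f(K)=\pm1$, where
\[
f(K)=(1-K)\prod(1-\epsilon_iK)=(1-K)^a(1+K)^b,\qquad a\ge1,\quad a+b=n .
\]
In Lemma~\ref{lem.det} we eliminate the diagonal block indexed by $i\ge1$, and find
\[
\tau=2^n\Bigl(1-nz_0-z_0\sum Y_i\Bigr)\prod(1-z_i).
\]
The expression in large parentheses equals
\[
K+(1-K)\sum\frac{\epsilon_iK}{1-\epsilon_iK}=-K(1-K)\frac{f'(K)}{f(K)},
\]
while $(1-K)\prod(1-z_i)=(-1)^{a-1}K^{1-n}f(K)$. Therefore
\begin{equation}
\label{eq.taup}
\tau=(-1)^a\,2^n\,K^{-p}f'(K).
\end{equation}

A critical point of $f$ with $f\ne0$ exists only if $b\ge1$. It is then
$K=(b-a)/n$, and the critical value is $(2a/n)^a(2b/n)^b$. The $n$ factors of this
product have harmonic mean $1$, and they are not all equal because $n$ is odd. So
the critical value exceeds $1$, and $\phi_A$ is non-degenerate.

At a fixed point $K$ is an algebraic integer, so $v(\tau)\ge0$ unless $v(K)>0$. If
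$v(K)>0$, then $f(K)=1$ because $p$ is odd, and $K$ is a root of
\begin{equation}
\label{eq.small}
\frac{f(K)-1}{K}=(b-a)+\frac{(b-a)^2-n}{2}\,K+\cdots\in\Z[K].
\end{equation}
Hence $p$ divides $b-a$. As $b-a$ is odd and $|b-a|\le p+2$, the pair $(a,b)$ is
$(1,p+1)$ or $(p+1,1)$. These pairs come from one and from $p+1$ choices of signs,
respectively.

For $(a,b)=(1,p+1)$, the constant term of~\eqref{eq.small} is $p$ and its linear
coefficient is a unit. So it has exactly one root $K_0$ of positive valuation, and
this root satisfies $v(K_0)=1$ and $f'(K_0)\equiv-p\pmod{p^2}$.
By~\eqref{eq.taup}, its torsion $\tau_0$ has valuation $1-p$. Exchanging $a$ and
$b$ replaces $f(K)$ by $f(-K)$. For $(a,b)=(p+1,1)$ the relevant root is thus
$-K_0$, and its torsion is $-\tau_0$.

It follows that the index in genus $g$ differs from
\[
\bigl(1+(-1)^{g-1}(p+1)\bigr)\,\tau_0^{\,g-1}
\]
by a number that is integral at $p$. The coefficient is $p+2$ or $-p$. For $g\ge2$
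the displayed number therefore has valuation at most $1-(p-1)(g-1)<0$.
\end{proof}

\section{An example}
\label{sec.example}

In this section we work out the case $s=3$ of Theorem~\ref{thm.main}(a). The loop
is the map
\[
\phi(y_1,y_2,y_3,y_4)=\Bigl(y_3(1+y_1)(1+y_2)^3,\ y_4(1+y_1)^3(1+y_2)^{11},\
y_1^{-1},\ y_2^{-1}\Bigr).
\]
The matrix $A=\left(\begin{smallmatrix}1&3\\3&11\end{smallmatrix}\right)$ is
resonant, with $u=(3,-1)$. The polynomials in~\eqref{eq.f} are
\[
f_+=-y^{11}+3y^8-3y^5+y^2-y-1,\qquad f_-=y^{11}+3y^8+3y^5+y^2-y-1 .
\]
Equation~\eqref{eq.tau} can be written as $\tau=2f_\epsilon'(y)/(yK^2)$. Since
$\phi$ is non-degenerate and $f_-'(-1)=-1$, both polynomials have simple roots.
Only the root $-1$ of $f_-$ is discarded, so $\I_1^\phi=21$.

At the eleven roots of $f_+$, Equation~\eqref{eq.tau} becomes
\[
\tau=-20y^3-2y^2+2y+\frac{4}{1+y}.
\]
The sums of $y$, $y^2$ and $y^3$ over these roots are $0$, $0$ and $9$. The sum of
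$1/(1+y)$ is $-f_+'(-1)/f_+(-1)=53/8$. Hence these torsions add up to $-307/2$.

At the ten remaining roots of $f_-$ we have $\tau=20y^3+2y^2-2y+4$. The three power
sums are now $1$, $-1$ and $-8$, so these torsions add up to $-124$. Altogether,
\[
\I_2^\phi=-\frac{555}{2}.
\]

In genus zero, $1/\tau=y(1-\epsilon y^3)^2/(2f_\epsilon'(y))$. The numerator has
degree $7$ and vanishes at the discarded root, so the residue theorem gives
$\I_0^\phi=0$. Thus the analogue of the vanishing identity of~\cite{GKY} holds for
this loop, although integrality fails.

\section{Cases in which the conjecture holds}

\subsection{Bounded orbits}

In this section we give a criterion for the multipliers to be units. Assume that
the mutation class contains an acyclic seed, and let $Y_n$ be as in
Section~\ref{sub.coxeter}. Let $\phi$ be a loop of infinite order, based at any
seed of the class, and let $x$ be a fixed point in the torus of that seed. The
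$Y_n$ are regular functions on this torus. By Lemma~\ref{lem.group}(a), a positive
power of $\phi^*$ shifts the sequence $(Y_n)$ by a nonzero amount. Hence the
sequence $Y_n(x)$ is periodic. Fix a prime $p$.

\begin{lemma}
\label{lem.bounded}
If the functions $Y_n$, $n\in\Z$, are uniformly bounded on a $p$-adic polydisc
around $x$, then the multipliers at $x$ have valuation zero.
\end{lemma}

\begin{proof}
Passing to a power, we may assume that $\phi^*$ permutes the $Y_n$. Let
$\mathfrak m$ be the maximal ideal at $x$, over $\Cp$. Since $d\phi_x$ is
invertible, $\phi^*$ induces an automorphism $\Phi$ of the graded polynomial ring
$\bigoplus_d\mathfrak m^d/\mathfrak m^{d+1}$.

Let $F\ne0$ be a polynomial in the $Y_n$ over $\Cp$, and let $\ini F$ be the lowest
nonzero homogeneous part of its Taylor series at $x$. The functions $(\phi^*)^jF$,
$j\in\Z$, are uniformly bounded on the polydisc. By the Cauchy estimates, the
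two-sided orbit $\Phi^j(\ini F)$ is bounded. So $\ini F$ lies in the sum of those
generalized eigenspaces of $\Phi$ whose eigenvalues have valuation zero.

Let $\mu$ be a multiplier. Choose a nonzero affine linear function $\xi$ vanishing
at $x$ with $\Phi(\ini\xi)=\mu\ini\xi$. The $Y_n$ generate the function field, so
$F=\xi G$ for some nonzero polynomials $F,G$ in the $Y_n$. Then
$\ini F=\ini\xi\cdot\ini G$. Multiplication by $\ini\xi$ takes the generalized
eigenspace of $\nu$ into that of $\mu\nu$. Hence $v(\mu)=0$.
\end{proof}

We verify the hypothesis of Lemma~\ref{lem.bounded} in two ways. Call a point of
the torus \emph{general} if no $Y_n$ takes the value $0$ or $-1$ there. By Baire's
theorem, general points are dense in every polydisc. A \emph{lift} of a general
point is a sequence $c_n\in\Cp^*$ with $c_nc_{n+N}=1+Y_n$. It is determined by
arbitrary values of $c_1,\dots,c_N$. Define $\delta_n$ by
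\begin{equation}
\label{eq.lift}
Y_n=\delta_n\prod_{n<m<n+N}c_m^{A_{nm}} .
\end{equation}
Then $\delta_n\delta_{n+N}=1$ by~\eqref{eq.Ysys}. The lift is \emph{integral} if
$v(\delta_n)=0$ for $1\le n\le N$ and $v(c_n)\ge0$ for $1\le n\le2N$. Part (b) of
the next lemma is a valuation-theoretic form of the finite generation of acyclic
cluster algebras~\cite{BFZ}.

\begin{lemma}
\label{lem.cases}
The multipliers at $x$ have valuation zero if either
\begin{itemize}
\item[(a)] $v(Y_n(x))<0$ for all $n$, or
\item[(b)] every general point close enough to $x$ has an integral lift.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose a polydisc around $x$ on which $v(Y_1),\dots,v(Y_N)$ are constant. We
have $v(1+Y_m)=v(Y_m)$ whenever $v(Y_m)<0$. So~\eqref{eq.Ysys} shows, by induction
in both directions, that every $v(Y_n)$ is constant on this polydisc. These
constants are periodic in $n$, and Lemma~\ref{lem.bounded} applies.

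(b) We show that all the terms of an integral lift are integral. Suppose that
$c_n,\dots,c_{n+2N-1}$ are integral, and put $c=c_{n+N}$. By~\eqref{eq.lift}, the
numbers $Y_n,\dots,Y_{n+N}$ are integral. Moreover $Y_m\equiv0\pmod c$ whenever
$n<m<n+N$ and $A_{nm}>0$. So~\eqref{eq.Ysys} gives $Y_nY_{n+N}\equiv1\pmod c$. On
the other hand, $Y_n=c_nc-1\equiv-1\pmod c$. Therefore $Y_{n+N}\equiv-1\pmod c$,
and $c_{n+2N}=(1+Y_{n+N})/c$ is integral.

The same argument runs backwards. Hence all $Y_n$ are integral at the general
points of a polydisc around $x$, and by continuity at all its points. Again
Lemma~\ref{lem.bounded} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.generic}}

We may assume that $\phi$ has infinite order. Let $x$ be a fixed point, so that the
values $Y_i(x)$ solve~\eqref{eq.fix}. Fix a prime $p$ and put $u_i=v(1+Y_i(x))$.
Then $(Au)_i=2v(Y_i(x))$, and the ultrametric inequality gives~\eqref{eq.res}.
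Since $A$ is not resonant, $u$ does not have entries of both signs.

Suppose that $u$ has a negative entry. Then it has no positive entry, and
by~\eqref{eq.res} a vertex with $u_i=0$ has no neighbor with $u_j<0$. The graph is
connected, so all entries are negative and Lemma~\ref{lem.cases}(a) applies.

Otherwise $u\ge0$. Choose $c_1,\dots,c_N$ with $c_n^2=1+Y_n(x)$. The resulting lift
of $x$ is $N$-periodic and has $\delta_n=\pm1$, so it is integral. Keep
$c_1,\dots,c_N$ fixed and move the point. The nonzero numbers
$\delta_1,\dots,\delta_N$ and $c_{N+1},\dots,c_{2N}$ vary continuously, so near $x$
their valuations do not change. Thus Lemma~\ref{lem.cases}(b) applies.

The prime and the embedding were arbitrary, so the multipliers are algebraic units.
If $\phi$ is non-degenerate, each index with $g\ge1$ is then both rational and an
algebraic integer.
\qed

\subsection{Proof of Theorem~\ref{thm.three}}

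We may assume that $\phi$ has infinite order and has a fixed point $x$.

Suppose first that $N=3$. Let $\kappa$ generate $\ker B\cap\Z^3$, and put
$C=\prod_i y_i^{\kappa_i}$. The mutation formulas show that, after a mutation at
$k$, the function $C$ is again a monomial. Its exponent vector generates the new
kernel and differs from $\kappa$ at most in position $k$. Hence $\phi^*C=C^{\pm1}$.
If $\phi^*C=C$, then $d\phi_x$ preserves the nonzero covector $dC$, contrary to
non-degeneracy. So
\[
\phi^*C=C^{-1}\qquad\text{and}\qquad C(x)=\pm1 .
\]
For an oriented triangle the three entries of $\kappa$ are nonzero and have the
same sign. If every quiver in the mutation class were an oriented triangle, this
sign would be preserved by mutations, which would give $\phi^*C=C$.

For both $N=2$ and $N=3$, the mutation class therefore contains an acyclic seed.
From now on $A$, $B$, $y_i$ and $Y_n$ refer to that seed. It is not of Dynkin type,
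since a Dynkin class has finitely many seeds~\cite{FZ2}. So $A$ has a positive
eigenvector $e$ with eigenvalue $\lambda\ge2$. We extend $e$ periodically.

For $N=3$ we put $a_n=A_{n,n+1}$. At most one of $a_1,a_2,a_3$ vanishes. After
starting the Coxeter sequence one step later if necessary, we have $a_3>0$. The
vector $(a_2,-a_3,a_1)$ lies in $\ker B$. Writing the corresponding monomial in
terms of the $Y_i$ by~\eqref{eq.Yi}, and doing the same at every seed of the
Coxeter sequence, we obtain
\begin{equation}
\label{eq.casimir}
Y_{n-1}^{a_n}\,Y_{n+1}^{a_{n-1}}=C_n\,Y_n^{a_{n+1}}(1+Y_n)^{a_{n-1}a_n},
\end{equation}
where $C_n$ is an integer power of $C$.

Fix a prime $p$. By Lemma~\ref{lem.cases}, the next two claims complete the proof.

\begin{claim}
If $v(Y_n(x))<0$ for one $n$, then this holds for all $n$.
\end{claim}

\begin{proof}
Put $w_n=v(Y_n(x))\in\Q\cup\{\infty\}$. By periodicity the minimum
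$\theta=\min_n w_n/e_n$ exists, and it is negative. Call $n$ \emph{extremal} if
$w_n=\theta e_n$. For such $n$ we also have $v(1+Y_n(x))=\theta e_n$. We show that
every $n$ is extremal.

(i) If $n+1,\dots,n+N-1$ are extremal, then~\eqref{eq.Ysys} gives
$w_n+w_{n+N}=\theta\lambda e_n\le2\theta e_n$. So $n$ and $n+N$ are extremal. This
settles the case $N=2$.

(ii) Let $N=3$. From $Ae=\lambda e$ we get
$a_ne_{n-1}+a_{n-1}e_{n+1}=(a_{n+1}+2a_{n-1}a_n/\lambda)\,e_n$. If $n$ is extremal,
then~\eqref{eq.casimir} gives
\[
a_nw_{n-1}+a_{n-1}w_{n+1}=(a_{n+1}+a_{n-1}a_n)\,\theta e_n
\le\theta\,(a_ne_{n-1}+a_{n-1}e_{n+1}),
\]
where terms with coefficient zero are omitted. So $n-1$ is extremal if $a_n>0$, and
$n+1$ is extremal if $a_{n-1}>0$.

If all $a_n$ are positive, (ii) finishes the proof. Otherwise let $k$ be any index
with $a_k=0$. By (ii), $k$ is extremal if and only if $k+1$ is. In that case $k-1$
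and $k+2$ are extremal by (i). Finally, if $k+2$ is extremal, then so are $k+1$ and
$k+3$ by (ii). These implications spread from any one index to all of them.
\end{proof}

\begin{claim}
If $v(Y_n(x))\ge0$ for all $n$, then every general point close enough to $x$ has an
integral lift.
\end{claim}

\begin{proof}
Take a general point so close to $x$ that $Y_0,\dots,Y_5$ are integral there and,
if $N=3$, that $v(C)=0$. For a lift put $u_n=v(c_n)$. Equations~\eqref{eq.Yi}
and~\eqref{eq.lift} give $\delta_i=y_i\prod_{j=1}^Nc_j^{b_{ij}}$ for $1\le i\le N$.
The vector $(v(y_i))_i$ is orthogonal to $\ker B$, so it lies in the image of the
skew-symmetric matrix $B$. We can therefore choose a lift in which every $\delta_n$
is a unit.

If $N=2$, then $A_{12}u_n=v(Y_{n-1})\ge0$ for $1\le n\le4$, and we are done. If
$N=3$, then
\begin{equation}
\label{eq.ineq}
\begin{aligned}
a_{n+2}u_n+a_{n+1}u_{n+1}&=v(Y_{n-1})\ge0&&(1\le n\le6),\\
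u_n+u_{n+3}&=v(1+Y_n)\ge0&&(1\le n\le3).
\end{aligned}
\end{equation}
For any $h\in\Q$ we may change the lift so that $u_n$ becomes
$u_n+(-1)^nh\,a_{n+1}$, and the $\delta_n$ remain units. We must choose $h$ so that
$u_1,\dots,u_6$ become non-negative.

If $a_{n+1}=0$, then $u_n\ge0$ by~\eqref{eq.ineq}. For the other $n$ put
$t_n=u_n/a_{n+1}$. A suitable $h$ exists provided that $t_i+t_j\ge0$ whenever
$1\le i<j\le6$, the difference $j-i$ is odd, and both terms are defined. For
$j-i=1$ and $j-i=3$ this is~\eqref{eq.ineq}.

The pair $(1,6)$ occurs only when $a_1a_2>0$. Since $a_3>0$, all $t_n$ are then
defined, and
\[
t_1+t_6=(t_1+t_4)+(t_3+t_6)-(t_3+t_4)=(t_1+t_2)+(t_5+t_6)-(t_2+t_5).
\]
The two subtracted terms are positive multiples of $v(Y_2)$ and of $v(1+Y_2)$. As
$Y_2$ is integral, one of these valuations is zero. Hence $t_1+t_6\ge0$.
\end{proof}

\end{document}
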